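\documentclass[12pt,reqno]{amsart}

\title[Fixed loci of anti-symplectic involutions]{Hodge numbers of fixed loci of anti-symplectic involutions on manifolds of $K3^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $X$ be a hyperk\"ahler manifold of $K3^{[n]}$-type and let $\tau$ be an anti-symplectic involution that acts trivially on the discriminant group of $H^2(X,\Z)$. The fixed locus $X^\tau$ carries a natural local system $L$ of order at most two. We calculate the Hodge numbers of $H^*(X^\tau,L^n)$ by a product formula that depends only on the invariant part of the Mukai lattice. These are the ordinary Hodge numbers of $X^\tau$ whenever $n$ is even or the Mukai vector has divisibility one. The formula extends Nikulin's theorem for K3 surfaces and Baird's for their Hilbert schemes. It applies to every anti-symplectic involution of a fourfold of $K3^{[2]}$-type, to moduli spaces of sheaves of any rank, and to the Gushel--Mukai series of Picard rank one.
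\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a hyperk\"ahler manifold of $K3^{[n]}$-type and let $\tau$ be an involution that changes the sign of the symplectic form. Then $X$ is projective and $F:=X^\tau$ is a smooth Lagrangian subvariety, possibly disconnected or empty. For $n=1$, Nikulin \cite{N2} showed that $F$ can be read off from the invariant lattice in $H^2(X,\Z)$. If this lattice has rank $r$ and discriminant $2^a$, then the total genus and the number of components of $F$ are
\begin{equation}\label{gc}
g=\frac{22-r-a}{2},\qquad c=\frac{r+2-a}{2},
\end{equation}
except for an Enriques involution, where $g=c=0$. In this paper we prove a version of this theorem in every dimension.

Let $n\geq 2$ and let $\Lambda=U^4\oplus E_8^2$ be the Mukai lattice. By Markman \cite[\S 9]{M4}, $H^2(X,\Z)$ is the orthogonal complement of a primitive vector $v\in\Lambda$ with $v^2=2n-2$, canonically up to $O(\Lambda)$, and $\tau$ acts by $\pm1$ on its discriminant group. We call $\tau$ \emph{positive} if it acts by $+1$. This means that $\tau^*$ extends to an involution $\phi$ of $\Lambda$ fixing $v$, and it is automatic when $n=2$. The invariant lattice $M:=\Lambda^\phi$ then has signature $(2,r)$ and discriminant group $(\Z/2)^a$ for some $r$ and $a$. We define $g$ and $c$ by (\ref{gc}), except in the \emph{Enriques case} $M\cong U\oplus U(2)\oplus E_8(2)$, where we put $g=c=0$.

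The fixed locus carries a rank one local system $L$ with $L^2$ trivial (see \S\ref{lattices}). It is trivial if $(v,M)=\Z$. We write $E(F,L^j):=\sum(-1)^{p+p'}h^{p,p'}(F,L^j)x^py^{p'}$ and $q:=xy$.

\begin{thm}\label{main}
Let $\tau$ be a positive anti-symplectic involution of a manifold of $K3^{[n]}$-type, with fixed locus $F$. Then $E(F,L^n)$ is the coefficient of $u^n$ in
\begin{multline}\label{product}
Z_{r,g,c}:=\prod_{m\geq0}\frac{(1-xq^mu^{2m+1})^g\,(1-yq^mu^{2m+1})^g}{(1-q^mu^{2m+1})^c\,(1-q^{m+1}u^{2m+1})^c}\\
\times\prod_{m\geq1}\frac{1}{(1-q^{m-1}u^{2m})(1-q^{m}u^{2m})^r(1-q^{m+1}u^{2m})}.
\end{multline}
In particular, this coefficient gives all the Hodge numbers of $F$ if $n$ is even or if $(v,M)=\Z$.
\end{thm}

If $\tau$ is induced on $S^{[n]}$ by an involution of a K3 surface $S$, then (\ref{product}) is the formula of Baird \cite{Ba}, whose two factors come from the curve $S^\tau$ and the surface $S/\tau$. In general $(X,\tau)$ does not deform to such a pair, and there need be no K3 involution with invariants $(r,g,c)$. For example, the involutions attached to Gushel--Mukai varieties have $(r,g,c)=(0,10,0)$.

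Outside the case of Hilbert schemes, earlier results concern particular invariants or particular families. Beauville \cite{Be} found the Chern numbers of $F$ for $n=2$. Ferretti \cite{Fe} and Ohashi--Wandel \cite{OW} described $F$ for two families of fourfolds. Flapan--Macr\`i--O'Grady--Sacc\`a \cite{FMOS} counted the components of $F$ for polarizations of square two. For EPW cubes, Rizzo \cite{Ri} found the Chern numbers and proved that $F$ is connected with $b_1=0$. Non-emptiness of $F$ was studied by Perry--Pertusi--Zhao \cite{PPZ2} and Macr\`i--Mongardi \cite{MM}. The possible lattices and deformation types are studied in \cite{CCC,Jo}.

Two cases lie outside Theorem \ref{main}. We do not treat non-positive involutions, which for $n\geq3$ include those of \cite{FMOS}. If $n$ is odd and $(v,M)=2\Z$, we obtain the twisted Hodge numbers, and hence the numbers $\chi(F,\Omega^p)$, but not the untwisted Hodge numbers.

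To prove the theorem, we compose $\phi$ with the reflection in an anti-invariant root $\delta$. The fixed loci of the two involutions meet in a singular symplectic variety. Degenerations of fixed loci along divisorial contractions were used in \cite{Fe,FMOS,Ri}. Our main step is to calculate the nearby cycles in every dimension, in terms of the fixed loci belonging to all the Mukai vectors $v-m\delta$. The result has the shape of a theta series, and Jacobi's triple product identity shows that (\ref{product}) obeys the same rule. A sequence of such reflections reduces the problem to Baird's formula.

The paper is arranged as follows.

In \S\ref{lattices}, we define $L$ and show that $E(F,L^n)$ depends only on $(\phi,v)$.

In \S\ref{moduli}, we interpret $L$ on moduli spaces of stable objects and find generators for $H^*(F,L^n)$.

In \S\ref{degeneration}, we construct the degeneration attached to a root and find its local equations.

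In \S\ref{mhs}, we calculate the nearby cycles.

In \S\ref{theta}, we pass from limit mixed Hodge structures to Hodge numbers.

In \S\ref{induction}, we prove Theorem \ref{main}.

In \S\ref{examples}, we count connected components and give examples.

\section{Anti-symplectic involutions and the Mukai lattice}\label{lattices}

Root lattices are negative definite, and a \emph{root} is a vector of square $-2$. The odd and even unimodular lattices of signature $(2,k)$ are $I_{2,k}$ and $II_{2,k}$. For $b$ in a lattice $K$, we define $\dv_Kb>0$ by $(b,K)=(\dv_Kb)\Z$. We use \emph{Eichler's criterion}: if an even lattice $K$ contains $U^2$, then primitive vectors with the same square and the same class $b/\dv_Kb\in K^*/K$ are equivalent under $O(K)$ \cite[Prop.~3.3]{GHS}.

A \emph{datum} $(\phi,v)$ consists of an involution $\phi$ of $\Lambda$ whose invariant lattice $M$ has signature $(2,r)$, and a primitive vector $v\in M$. We put $T:=M^\perp$ and $v^2=2n-2$, and define $a,g,c$ as above. Both $M$ and $T$ have discriminant group $(\Z/2)^a$. Outside the Enriques case their ranks are $a+2c$ and $a+2g$. In the Enriques case $T\cong M$.

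\begin{lem}\label{list}
\begin{enumerate}
\item If $c\geq1$, then $M\supset U$ or $M\cong U(2)^2\oplus D_4$. If $c\geq3$, then $M\supset U^2$. If $r\geq1$, then $M$ is isotropic.
\item If $g\geq1$, then $T$ contains a root of divisibility one. It contains $A_2$ unless $T\cong U\oplus\langle2\rangle$ or $T\cong U\oplus U(2)$.
\item If $g=0$, then outside the Enriques case $T$ is $I_{2,10-c}(2)$, $II_{2,2}(2)$ or $II_{2,10}(2)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the existence and uniqueness theorem for $2$-elementary lattices \cite[Thm.~3.6.2]{N1}. Let $K$ be $M$ or $T$. If $K$ has rank $a$, it is a unimodular lattice scaled by $2$. This gives (3). Otherwise the invariants of a lattice $K_0$ with $K\cong U\oplus K_0$ satisfy the existence conditions, unless $K$ has integral discriminant form, rank $a+2$ and signature $4$ modulo $8$. As $a\leq12$, the only exception is $U(2)^2\oplus D_4$. A second copy of $U$ splits off when $c\geq3$ by \cite[Cor.~1.13.5]{N1}. This gives (1).

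If $T=U\oplus K_0$, then $K_0$ contains a root $b$ unless it is $\langle2\rangle$, $U(2)$ or $U(2)\oplus E_8(2)$; see \cite{N2} or \cite[Lemma~2.7]{MM}. The last of these is the Enriques case. With $e,f$ the standard basis of $U$, the roots $e-f$ and $f+b$ span $A_2$. This gives (2).
\end{proof}

\subsection{The local system $L$}
Let $n\geq1$. Put $\tilde H:=\Lambda$ if $n\geq2$ and $\tilde H:=v^\perp$ if $n=1$. A \emph{realization} of $(\phi,v)$ is a pair $(X,\tau)$ with an equivariant identification of $H^2(X,\Z)$ with $v^\perp$, given by Markman's embedding. For $n=1$ we use $v^\perp/v$ instead. In both cases
$$H_2(X,\Z)=\tilde H/\Z v.$$
The period $\omega$ of $X$ lies in $T_\C$. We call it \emph{very general} if $\omega^\perp\cap\Lambda=M$. Every very general period belongs to a realization, by the surjectivity of the period map and the Torelli theorem \cite{M4}.

A loop $\gamma$ in $F$ bounds a $2$-chain $D$ in $X$. Lift the anti-invariant cycle $D-\tau D$ to $\zeta\in\tilde H$. Then $\zeta+\phi\zeta=\lambda v$, and the parity of $\lambda$ does not depend on $D$ or on the lift. We define $L$ to have monodromy $(-1)^\lambda$ along $\gamma$.

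We also need a description by gerbes. An equivariant $\mu_N$-gerbe on a space with an involution determines a $\mu_N$-torsor on the fixed locus. Its fibre consists of the isomorphisms $\tau^*\mathcal N\to\mathcal N$, for any local object $\mathcal N$. We call the associated rank one local system the \emph{transgression}. It has order at most two. If the gerbe has class $\theta$, its monodromy along $\partial D$ is $\theta(D-\tau D)$. For $\eta\in M$ with $N:=(\eta,v)>0$, define $\theta_\eta\in H^2(X,\mu_N)$ by $\theta_\eta(\zeta)=\exp(2\pi i(\eta,\zeta)/N)$. Since $2(\eta,\zeta)=\lambda N$, the transgression of any equivariant gerbe of class $\theta_\eta$ is $L$. The same equation shows that $L$ is trivial if $\dv_Mv=1$.

\begin{prop}\label{invariance}
The polynomials $E(F,L^j)$ depend only on the datum.
\end{prop}

\begin{proof}
Let $X$ and $X'$ be two realizations. We may replace $X'$ by its complex conjugate and its marking by the negative. So we may assume that the two periods lie in the same component $\mathcal P$ of the period domain of $T$, and that the invariant ample classes lie in the same half of the positive cone. The marked manifolds are then deformation equivalent \cite[\S9]{M4}.

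Fix an invariant ample class on $X$. The periods in $\mathcal P$ of the deformations on which it stays ample form the complement of a proper analytic subset \cite[\S8]{M4}. This set is connected, and the involution deforms along it by the Torelli theorem. The same holds for $X'$, so we may assume that $X$ and $X'$ have the same very general period. They are then birational. The birational map is equivariant, because birational self-maps act faithfully on $H^2$. For $n=1$ it is an isomorphism, and it respects $L$ because the markings differ by reflections in roots of $M\cap v^\perp$.

Let $n\geq2$. We may assume that $F\neq\emptyset$, so that $\theta_v$ lifts to an equivariant class. The manifolds $X$ and $X'$ agree outside codimension two, so they have the same equivariant $H^2(-,\mu_N)$. We obtain $\mu_N$-gerbes over the stacks $[X/\tau]$ and $[X'/\tau]$ that are birational and $K$-equivalent. Yasuda \cite{Ya} proved that $K$-equivalent smooth proper Deligne--Mumford stacks have isomorphic orbifold Hodge structures. The sectors over $\tau$ contribute $\bigoplus_{j\bmod N}H^*(F,L^j)$ with age $n/2$. If $n$ is odd, this is exactly the part with fractional Hodge types. If $n$ is even, we first multiply both manifolds by $\mathbb P^1$ with a non-trivial involution. The argument with no gerbe gives $E(F)=E(F')$, and then $\theta_v$ gives $E(F,L)=E(F',L)$.
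\end{proof}

We put $P(\phi,v):=E(F,L^n)$ for $n\geq1$, with $P=1$ for $n=0$ and $P=0$ for $n<0$. Call a datum \emph{good} if $P(\phi,v)$ is the coefficient of $u^n$ in $Z_{r,g,c}$. We will prove that every datum is good.

\begin{lem}\label{base}
If $c\geq3$ and $\dv_Mv=1$, then $(\phi,v)$ is good.
\end{lem}

\begin{proof}
By Eichler's criterion, $v=e+(n-1)f$ in a copy of $U$ inside $M$. The restriction of $\phi$ to $U^\perp$ comes from an involution of a K3 surface $S$, and $S^{[n]}$ realizes the datum. By \cite{N2}, $E(S^\tau)=c(1+q)-g(x+y)$ and $E(S/\tau)=1+rq+q^2$. For these values, Baird's formula \cite[Thm.~1.1]{Ba} at $t=-1$ reads $\sum_nE((S^{[n]})^\tau)u^n=Z_{r,g,c}$.
\end{proof}

\subsection{Reflection in a root}\label{reflection}
Let $\delta\in T$ be a root with reflection $\rho_\delta$, and put $\phi':=\phi\rho_\delta$. Primes will denote the invariants of $\phi'$. Thus $T'=T\cap\delta^\perp$ and $\delta\in M'$. We call $\delta$ \emph{non-separating} if $(g',c')=(g-1,c)$ and \emph{separating} if $(g',c')=(g,c+1)$. Comparing discriminants gives the following.
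\begin{itemize}
\item If $\dv_T\delta=1$, then $M'=M\oplus\Z\delta$. The root is non-separating, except that it is separating if $\phi$ is in the Enriques case.
\item If $\dv_T\delta=2$, equivalently $\dv_{M'}\delta=1$, then $T=T'\oplus\Z\delta$. The root is separating provided $\phi'$ is not in the Enriques case.
\end{itemize}
We call $\delta$ \emph{admissible} if $v+\delta\notin2\Lambda$. This says that $\Z v+\Z\delta$ is saturated in $\Lambda$. It holds if $\dv_T\delta=1$, if $\dv_Mv=1$, or if $v^2=0$.

Jacobi's triple product identity gives
\begin{align}
Z_{r,g,c}&=Z_{r+1,g-1,c}\cdot\sum_{m\in\Z}(-1)^mx^{\binom m2}y^{\binom{m+1}2}u^{m^2},\label{jac1}\\
Z_{r,g,c}&=Z_{r+1,g,c+1}\cdot\sum_{m\in\Z}(-1)^mq^{\binom m2}u^{m^2}.\label{jac2}
\end{align}
Replacing $v$ by $v-m\delta$ replaces $n$ by $n-m^2$. The geometric counterparts of these identities are therefore
\begin{align}
P(\phi,v)&=\sum_{m\in\Z}(-1)^mx^{\binom m2}y^{\binom{m+1}2}P(\phi',v-|m|\delta),\label{rel1}\\
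P(\phi,v)&=\sum_{m\in\Z}(-1)^mq^{\binom m2}P(\phi',v-|m|\delta).\label{rel2}
\end{align}
We prove them under suitable hypotheses in \S\ref{theta}.

\section{Moduli spaces of stable objects}\label{moduli}

Let $e\in M$ be primitive and isotropic. Let $(S,\tau)$ realize $(\phi,e)$ with a very general period $\omega$, and put $C:=S^\tau$. For some Brauer class $\alpha$, the Hodge structure $(\Lambda,\omega)$ is the Mukai lattice of $(S,\alpha)$, with $e$ the class of a point \cite{HS}. The Hodge isometry $\phi$ fixes $e$ and induces $\tau^*$ on $e^\perp/e$, so it comes from an autoequivalence $\Phi$ of $\mathrm{Coh}(S,\alpha)$ covering $\tau$; compare \cite[\S3]{CKKM}. Its square is the twist by a numerically trivial line bundle, and so is isomorphic to the identity. If $\Phi$ fixes some simple object, it defines an action of $\Z/2$ \cite{BO}. This will hold whenever we need it. Every invariant simple object then has two linearizations, which differ by a sign.

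We use the following facts from \cite{Br,HMS,BM1,BM2}. The space $\mathrm{Stab}^\dagger(S,\alpha)$ covers the set of central charges $\Omega\in M_\C$ that span a suitably oriented positive plane and are orthogonal to no root of $M$. For generic $\sigma$, the moduli space $M_\sigma(v)$ is a point if $n=0$, and is of $K3^{[n]}$-type with period $\omega$ if $n\geq1$. Every hyperk\"ahler birational model is again of this form. The functor $\Phi$ acts trivially on $M$ and fixes a geometric stability condition, so it fixes all of $\mathrm{Stab}^\dagger$. Thus every realization of $(\phi,v)$ with period $\omega$ is some $M_\sigma(v)$, with the involution induced by $\Phi$.

\begin{lem}\label{linearizations}
For $X=M_\sigma(v)$, the local system $L$ is the sign system of the double cover $\tilde F\to F$ parametrizing linearized objects.
\end{lem}

\begin{proof}
Let $p:\mathfrak M\to X$ be the moduli stack. Choose a linearized object $\mathcal A$ of class $\eta\in M$ with $(\eta,v)>0$. The equivariant line bundle $\mathcal D:=\det R\Hom(\mathcal A,-)^{-2}$ has weight $N=2(\eta,v)$. Its $N$-th roots over the preimages of open subsets of $X$ form an equivariant $\mu_N$-gerbe. The dual of the Mukai homomorphism identifies $H_2(\mathfrak M,\Z)$ with $\tilde H$, and $c_1(\mathcal D)$ with $\pm(2\eta,-)$. So the gerbe has class $\theta_{2\eta}^{\pm1}$ and transgression $L$.

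A linearization of $\cE$ acts trivially on the fibre $\mathcal D_\cE$, since $\mathcal D$ is a square. For a local root $\mathcal N$, it therefore determines an isomorphism of roots $\Phi^*\mathcal N\to\mathcal N$. As $\mathcal N$ has weight one, the opposite linearization gives the opposite isomorphism.
\end{proof}

For two families of linearized objects, the complex $K=R\mathcal Hom(\cE_1,\cE_2)$ splits into eigensummands $K_\pm$. The Riemann--Roch and Lefschetz--Riemann--Roch theorems give
\begin{align}
\ch K_++\ch K_-&=\int_S\ch(\cE_1^\vee)\ch(\cE_2)\td S,\label{rr}\\
\ch K_+-\ch K_-&=\int_C\ch^\tau(\cE_1^\vee)\ch^\tau(\cE_2)\frac{\td C}{1+\ch N_{C/S}^\vee}.\label{lrr}
\end{align}
Here Chern characters of twisted objects are taken on a finite equivariant gerbe. The class $\ch^\tau(\cE)$ is the difference of the Chern characters of the two eigensummands of $\cE|_C$. These summands are labelled by the linearizations of skyscraper sheaves. So by Lemma \ref{linearizations} for $e$, the class $\ch^\tau(\cE)$ has coefficients in $H^*(C,L)$.

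The next proof adapts the diagonal argument of Ellingsrud--Str\o mme \cite{ES} and Markman \cite{M2}. It explains the exponent of $L$ in Theorem \ref{main}.

\begin{prop}\label{taut}
Let $X$ and $S$ realize $(\phi,v)$ and $(\phi,e)$ with the same very general period. Then the Hodge structure $H^*(F,L^n)$ is a direct summand of a sum of Tate twists of tensor powers of $H^1(C,L)$. It vanishes if $C=\emptyset$ and $n$ is odd.
\end{prop}

\begin{proof}
We may replace $F$ by one of its connected components. After passing to a finite gerbe, which does not change rational cohomology, $\tilde F$ carries a linearized universal object. Form $K_\pm$ on $\tilde F\times\tilde F$. Let $\Delta^+$ be the diagonal and $\Delta^-$ the graph of the deck transformation $\chi$.

Since $\tau$ acts by $-1$ on $H^0(K_S)$, Serre duality exchanges the two eigenspaces. Hence $\Ext^0_+$ is non-zero exactly on $\Delta^+$, and $\Ext^2_+$ exactly on $\Delta^-$. The rank of $K_+$ is $1-n$ at points of $\Delta^\pm$, and therefore everywhere. Off $\Delta^+\sqcup\Delta^-$, the complex $K_+[1]$ is a vector bundle of rank $n-1$. So $c_n(-K_+)$ has a canonical lift to cohomology with supports in $\Delta^+\sqcup\Delta^-$.

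Near $\Delta^+$, the complex is a section of a rank $n$ bundle that vanishes exactly on $\Delta^+$. It contributes $\mu[\Delta^+]$ with $\mu>0$. The map $(\cE_1,\cE_2)\mapsto(\chi\cE_2,\cE_1)$ exchanges $\Delta^+$ and $\Delta^-$ and pulls $K_+$ back to $K_+^\vee[-2]$. Therefore
$$c_n(-K_+)=\mu\left([\Delta^+]+(-1)^n[\Delta^-]\right).$$
This is a non-zero multiple of the projector onto $H^*(F,L^n)\subset H^*(\tilde F)$. By (\ref{rr}) and (\ref{lrr}), its K\"unneth factors lie in the ring generated by those of $\ch(\cE)$ and $\ch^\tau(\cE)$. These are images of Tate twists of $H^*(S,\Q)^\tau$ and $H^*(C,L)$, in which everything except $H^1(C,L)$ is of Tate type. If $C=\emptyset$, then $\ch K_+=\ch K_-$, so the projector is invariant under $\chi\times1$. For odd $n$ it is also anti-invariant, and hence zero.
\end{proof}

\section{The degeneration attached to a root}\label{degeneration}

Fix a datum $(\phi,v)$ with $n\geq1$ and an admissible root $\delta\in T$. The lattice $M'$ is isotropic by Lemma \ref{list}. We apply \S\ref{moduli} to $\phi'$, with a very general period $\omega\in T'_\C$.

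\subsection{The central fibre}\label{wall}
Choose a rational $\Omega\in M_\C$ spanning a suitably oriented positive plane. Only finitely many algebraic classes $b$ satisfy $b^2\geq-2$ and $|(\Omega,b)|\leq2|(\Omega,v)|$, locally uniformly in $\Omega$. Take $\Omega$ general, so that such a class has $(\Omega,b)\in\R(\Omega,v)$ only if $b\in\Z v+\Z\delta$. For small $z\neq0$, the central charge $Z$ given by $\Omega-z(\Omega,v)\delta$ vanishes on no root, and
$$Z(iv+j\delta)=(i+2zj)Z(v).$$
Let $\sigma_0$ be a stability condition with this central charge for a small $z>0$. Let $\sigma$ be obtained by giving $z$ a much smaller positive imaginary part. For $0\leq m\leq\sqrt n$, put $X_m:=M_\sigma(v-m\delta)$. It realizes $(\phi',v-m\delta)$, and we write $F_m$ for its fixed locus. Let $\bar X$ be the good moduli space of $\sigma_0$-semistable objects of class $v$ \cite{BLMNPS}, with fixed locus $\bar F$.

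The following is the Brill--Noether stratification of Markman \cite{M1}; see also \cite{BM2}.

\begin{lem}\label{bn}
There is a $\sigma_0$-stable object $R$ of class $\delta$. The space $\bar X$ is the union of the strata $\bar X_k$ of objects $\cE\oplus R^k$, where $\cE$ is $\sigma_0$-stable of class $v-k\delta$. The space $W:=\Ext^1(R,\cE)$ has dimension $2k$. The map $\pi_m:X_m\to\bar X$ given by adding $R^m$ restricts over $\bar X_k$ to the bundle of Grassmannians $\Gr(k-m,W)$.
\end{lem}

\begin{proof}
By the choice of $\Omega$ and $z$, the stable factors of a semistable object of class $\delta$ or $v-m\delta$ have class $\delta$, or $iv+j\delta$ with $i>0$. So the semistable object $R$ of class $\delta$ is stable. A semistable object $\cE'$ of class $v-m\delta$ has exactly one factor $\cE$ different from $R$. If its class is $v-k\delta$, then $\dim\Ext^1(R,\cE)=(\delta,v-k\delta)=2k$.

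For $\sigma$, the phase of $R$ is larger than that of $\cE'$. Hence $\cE'$ is $\sigma$-stable if and only if $\Hom(R,\cE')=0$. As $R$ is rigid, this says that $\cE'$ is the extension of $R\otimes V$ by $\cE$ given by a subspace $V\subset W$ of dimension $k-m$. The pair $(\cE,V)$ is recovered, also in families, from the evaluation map $\cE'\to R\otimes\Hom(\cE',R)^*$.
\end{proof}

By \cite{BM1}, $\pi_0$ is the contraction defined by a big and nef class $h$ proportional to $\mathrm{Im}(\Omega/(\Omega,v))\in M_\Q$, followed by a finite bijective map. This last map affects neither the topology nor mixed Hodge modules, and we ignore it. The contracted curves have classes proportional to $\delta$, since they are unchanged when $\Omega$ is perturbed.

The stratum $\Sigma_k:=\bar F\cap\bar X_k$ is smooth of dimension $n-k^2$. At a point of $\Sigma_k$, linearizations of $\cE$ and $R$ give an involution $J$ of $W$, with eigenspaces $W_\pm$. Changing either linearization exchanges $W_+$ and $W_-$. The fibre of $\pi_m:F_m\to\bar F$ is
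\begin{equation}\label{fibre}
\coprod_{i+j=k-m}\Gr(i,W_+)\times\Gr(j,W_-).
\end{equation}

\subsection{The smoothing}
Normalize $(\omega,\bar\omega)=1$, and deform $X_0$ over a disc with periods $\omega_s=\omega+s\delta+s^2\bar\omega\in T_\C$. The class $h$ stays algebraic and gives a contraction $\cX\to\bar\cX$ of the total space. The involution of $X_0$ extends to $\cX$ and covers $s\mapsto-s$.

By \cite{M3}, the map from the Kuranishi space of $X_0$ to that of $\bar X$ is the quotient by $\rho_\delta$. So $\bar\cX$ has a second involution covering $s\mapsto-s$, which is the identity on $\bar X$ and induces $\rho_\delta$ on cohomology. The composite $\tau$ of the two preserves every fibre. For $s\neq0$, the pair $(\cX_s,\tau)$ realizes $(\phi,v)$. We write $\mathcal F:=\bar\cX^\tau$, with central fibre $\bar F$ and general fibre $\mathcal F_s$.

\begin{lem}\label{barL}
There is a local system $\bar L$ on $\mathcal F$ that restricts to $L$ on $\mathcal F_s$ and pulls back to $L$ on each $F_m$.
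\end{lem}

\begin{proof}
Repeat the construction of Lemma \ref{linearizations} on the stack of $\sigma_0$-semistable objects, with $\eta\in M$. The stabilizer $\C^\times\times GL_k$ of $\cE\oplus R^k$ acts on $\mathcal D$ through the $N$-th power of the first factor, because $(\eta,\delta)=0$. By the slice theorem \cite{AHR}, $N$-th roots of $\mathcal D$ exist locally over $\bar X$. The stabilizers are connected, so the ratio of two roots descends to $\bar X$. We thus get an equivariant $\mu_N$-gerbe on $\bar X$, whose pullback to $X_0$ has class $\theta_{2\eta}^{\pm1}$. It extends to $\bar\cX$, which retracts equivariantly onto $\bar X$, and it has the same class on $\cX_s$.

Let $\bar L$ be its transgression. As before, a linearization of $\cE'\in F_m$ trivializes $\bar L$ at $\cE'\oplus R^m$, and the opposite linearization gives the opposite trivialization. The linearization of $R$ plays no part, since $GL_m$ acts trivially on the roots.
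\end{proof}

Let $\epsilon_R$ be the sign line of the two linearizations of $R$, and put $\epsilon:=\bar L\otimes\epsilon_R$ on $\bar F$. On $\Sigma_k$ this is the sign system of the labellings of $W_\pm$. The constant factor $\epsilon_R$ will matter when the central fibre moves in a family.

For $W$ of dimension $2k$, consider the reduced varieties
\begin{align*}
Y&:=\{(A,s)\in\mathfrak{sl}(W)\times\C\mid A^2=s^2\},\\
\tilde Y&:=\{(V,A,s)\mid V\in\Gr(k,W),\ (A-s)W\subset V\subset\ker(A+s)\}.
\end{align*}
Then $\tilde Y\to\C$ is the family of twisted cotangent bundles of $G:=\Gr(k,W)$, and $Y$ is its affinization. As a bundle over $G$, $\tilde Y$ is the non-split extension of $\cO$ by $\Omega^1_G$.

\begin{lem}\label{local}
Near a point of $\Sigma_k$, the family $\mathcal F$ is isomorphic to the product of $\Sigma_k$ with the cone
$$Y^J:=\{(A,s)\in Y\mid JAJ=-A\}.$$
The normal cone of $\mathcal F$ along $\Sigma_k$ is the bundle of these cones associated with $(\mathbb P(W),\pm J)$.
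\end{lem}

\begin{proof}
The Grassmann bundle $\mathcal G=\pi_0^{-1}(\bar X_k)$ has codimension $k^2$ in $X_0$. Its fibres have dimension $k^2$ and carry no holomorphic forms of positive degree. So $\mathcal G$ is coisotropic, the symplectic form descends to $\bar X_k$, and the normal bundle of $\mathcal G$ is its relative cotangent bundle.

The preimage $Q\cong G\times D$ of a small Lagrangian polydisc $D\subset\bar X_k$ is Lagrangian. Its formal neighbourhood is locally symplectomorphic to that of the zero section in $T^*Q$. The sheaf of symplectic automorphisms fixing $Q$ pointwise is pro-unipotent with graded pieces $\mathrm{Sym}^jT_Q$, $j\geq2$. These have no $H^1$ by Bott's theorem. Hence the completion $\hat X$ of $X_0$ along $G$ is symplectomorphic to that of $T^*G\times\C^{2n-2k^2}$.

We next use the argument of Kaledin--Verbitsky \cite{KV}. Two extensions of a symplectic deformation of $\hat X$ across a small extension of Artin rings differ by a class in $\mathbb H^2(\hat X,\Omega^{\geq1})$. As $H^1(\hat X,\cO)=0$, this group injects into $H^2(G,\C)=\C$, where the class becomes the difference of the periods. So a symplectic deformation over any formal base is determined by its period on a line in $G$. For both $\cX$ and $\tilde Y$ this period is a non-zero multiple of $s$, and we rescale to make them agree. By the theorem on formal functions, the completed local ring of $\bar\cX$ is that of $Y\times\C^{2n-2k^2}$, compatibly with $s$.

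It follows that the normal bundle of $\mathcal G$ in $\cX$ is the bundle of spaces $\tilde Y$. The identification is canonical because $H^0(G,\Omega^1)=0$. So the normal cone of $\bar\cX$ along $\bar X_k$ is the bundle of cones $Y$. The involution of $X_0$ acts on $G$ by $J$ and is anti-symplectic, so $\tau$ acts on the fibre $s=0$ of $Y$ by $A\mapsto-JAJ$. It is linear and fixes $s$, so on $Y$ it has the form $A\mapsto-JAJ+sA_0$. No non-zero translation preserves $\{A^2=1\}$, so $A_0=0$.

Finally, the automorphism group of a completed cone is an extension of its linear automorphism group by a pro-unipotent group, and likewise for automorphisms fixing $s$. Therefore $\tau$ is conjugate to its linear part. This gives the description of $\mathcal F$ formally, and Artin approximation \cite{Ar} makes it analytic.
\end{proof}

\section{Mixed Hodge structures}\label{mhs}

We keep the notation of \S\ref{degeneration} and use Saito's mixed Hodge modules \cite{Sa}. Let $\psi$ be the complex on $\bar F$ of nearby cycles of the constant sheaf on $\mathcal F\setminus\bar F$. Then $\psi[n]$ is a mixed Hodge module, and
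$$H^j_{\lim}:=H^j(\bar F,\psi\otimes\bar L^n)$$
is the limit mixed Hodge structure of $H^j(\mathcal F_s,L^n)$. From now on $\pi_m$ denotes the map $F_m\to\bar F$.

\begin{thm}\label{nearby}
In the Grothendieck group of mixed Hodge modules on $\bar F$,
$$[\psi]=\sum_{m^2\leq n}(-1)^m\left[\pi_{|m|*}\Q\otimes\epsilon^m\left(-\tbinom m2\right)\right].$$
\end{thm}

\begin{proof}
It suffices to compare the two sides on each connected component of each $\Sigma_k$. Let $p\geq p'$ be the dimensions of the eigenspaces of $J$, so that $p+p'=2k$. We write $q$ for the class of $\Q(-1)$.

A point of $Y^J$ is given by maps $A':W_+\to W_-$ and $A'':W_-\to W_+$ whose two composites equal $s^2$. If $p\neq p'$, there is no such point with $s\neq0$, and $\psi=0$. If $p=p'$, the fibres over $s\neq0$ are copies of $GL_k$. By homogeneity, the stalk of $\psi$ is then $H^*(GL_k)$ with its usual mixed Hodge structure. This is an exterior algebra on generators of degree $2i-1$ and type $(i,i)$, for $1\leq i\leq k$.

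Rescaling deforms the transition maps of the local products in Lemma \ref{local} to their linear parts. So the monodromy along $\Sigma_k$ can be calculated on the normal cone. The connected group $GL(W_+)\times GL(W_-)$ acts trivially on cohomology. Exchanging $W_+$ and $W_-$ acts by inversion on $GL_k$, hence by $-1$ on each generator. The left side is thus $\prod_{i=1}^k(1-\epsilon q^i)$ if $p=p'$, and zero otherwise.

By (\ref{fibre}), the right side is also a polynomial in $q$ and $\epsilon$. We compare the characters of the two sides at the identity and at the exchange. For $m<0$, we use the symmetry of the Gaussian binomial coefficients to replace the condition $i+j=k-|m|$ by $i+j=k-m$.

At the identity, put $l=k-j$ and sum over $i$ by the $q$-binomial theorem. The right side becomes
$$\sum_{i,j}(-1)^{l-i}q^{\binom{l-i}2}\binom pi_q\binom{p'}j_q=\sum_j(-1)^lq^{\binom l2}\binom{p'}j_q\prod_{i=1}^p(1-q^{i-l}).$$
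Here $0\leq k-p'\leq l\leq p$, so the product vanishes unless $l=0$. This value occurs only if $p=p'=k$, and it gives $\prod_{i=1}^k(1-q^i)$, as required.

At the exchange we have $p=p'=k$, and only the components of (\ref{fibre}) with $i=j$ contribute. We must show that
$$\sum_{i=0}^kq^{\binom{2i-k}2}\binom ki_{q^2}=\prod_{i=1}^k(1+q^i).$$
This follows from the classical identity $\sum_iq^i\binom ki_{q^2}=\prod_{i=1}^k(1+q^i)$ on replacing $q$ by $q^{-1}$ and multiplying by $q^{\binom{k+1}2}$.
\end{proof}

We twist by $\bar L^n$ and take cohomology. Since $n+m\equiv n-m^2$ modulo $2$, Lemma \ref{barL} gives
\begin{equation}\label{limitclass}
\sum_j(-1)^j[H^j_{\lim}]=\sum_{m,j}(-1)^{m+j}\left[H^j(F_{|m|},L^{n-m^2})\left(-\tbinom m2\right)\right].
\end{equation}
This does not yet separate the degrees $j$. Call the degeneration \emph{balanced} if $\dim W_+=\dim W_-$ at every point of $\bar F$.

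\begin{cor}\label{ss}
If the degeneration is balanced, there is a spectral sequence converging to $H^*_{\lim}$ whose $E_1$-page in total degree $j$ is
$$\bigoplus_{m^2\leq n}H^{j-m^2}(F_{|m|},L^{n-m^2})\otimes\epsilon_R^m\left(-\tbinom m2\right).$$
The differential $d_1$ raises both $j$ and $m$ by one. If $d_1=0$, then (\ref{rel1}) holds.
\end{cor}

\begin{proof}
The components of (\ref{fibre}) have dimension $(k^2-m^2-(i-j)^2)/2$, and $\dim F_m-\dim\Sigma_k=k^2-m^2$. So $\pi_m$ is semismall. Hence
$$\pi_{|m|*}\Q[n-m^2]\otimes\epsilon^m\left(-\tbinom m2\right)$$
is a pure Hodge module, of weight $n-m$. By Theorem \ref{nearby}, the classes of these modules add up to that of $\psi[n]$. Polarizable pure Hodge modules are semisimple, so these are the graded pieces of the weight filtration of $\psi[n]$.

The weight spectral sequence therefore has the stated $E_1$-page, and it degenerates at $E_2$. If $d_1=0$, a class of type $(i,i')$ on $F_{|m|}$ contributes to degree $i+i'+m^2$ and to step $i+\binom m2$ of the Hodge filtration. The limit Hodge filtration has the same dimensions as the nearby one. So the class contributes to type $(i+\binom m2,\,i'+\binom{m+1}2)$ on $\mathcal F_s$.
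\end{proof}

\section{Separating and non-separating roots}\label{theta}

For a primitive isotropic $e\in M$, we may apply \S\ref{degeneration} to $(\phi,e)$ with the same periods $\omega_s$. We write $C_s$ for the resulting family of fixed curves.

\begin{prop}\label{separating}
Let $\delta$ be admissible. Suppose that $H^1(C_s,L)$ has finite monodromy around $s=0$ for some $e$. Then (\ref{rel2}) holds.
\end{prop}

\begin{proof}
The period $\omega_s$ is very general for all but countably many $s$. For such $s$, Proposition \ref{taut} embeds $H^j(\mathcal F_s,L^n)$ in a tensor construction on $H^1(C_s,L)$. There are countably many such constructions and countably many rational linear maps. So on the universal cover of the punctured disc, one flat embedding is a morphism of Hodge structures at uncountably many points, and hence at every point. The flat maps with this property form a local system with an integral structure and a definite polarization, so it has finite monodromy. Therefore $H^j(\mathcal F_s,L^n)$ has finite monodromy. Its limit is then pure of weight $j$ and has the same Hodge numbers. Now (\ref{limitclass}) gives (\ref{rel2}).
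\end{proof}

\begin{prop}\label{parity}
Suppose that $c=0$, that $g\geq1$ and that $\dv_T\delta=1$. If all data with involution $\phi'$ are good, then (\ref{rel1}) holds.
\end{prop}

\begin{proof}
We have $c'=0$. Every monomial in the coefficient of $u^l$ in $Z_{r',g',0}$ has total degree in $x,y$ congruent to $l$ modulo $2$. Taking $l=1$, the fixed curve $C$ of the K3 surface used in \S\ref{degeneration} has $H^{\mathrm{even}}(C,L)=0$. By (\ref{lrr}) for the objects $R$ and $\cE$, the degeneration is balanced. Taking $l=n-m^2$, the $E_1$-page of Corollary \ref{ss} is concentrated in total degrees congruent to $n$ modulo $2$. So $d_1=0$.
\end{proof}

When $c>0$ this parity argument is not available, and we use monodromy instead. The model is the family of nodal curves $y^2=x^2(x-w)$. As $w$ circles the origin, the two branches of the node are exchanged, although the normalizations form a smooth family across $w=0$.

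\begin{prop}\label{cusp}
Suppose that $M\supset U$, and that $\delta=\delta_1+\delta_2$ for simple roots $\delta_1,\delta_2$ of a sublattice $A_2\subset T$. Then (\ref{rel1}) holds.
\end{prop}

\begin{proof}
The root $\delta$ is admissible, since $(\delta,\delta_1)=-1$. The involution $\phi'$ exchanges $\delta_1$ and $\delta_2$. Write $M=U\oplus M_0$ and identify $U^\perp$ with the K3 lattice.

\emph{A family of K3 surfaces.} Let $S_0$ be a K3 surface whose period is very general in $T\cap A_2^\perp$. Choose the marking so that $\delta_1,\delta_2$ are the classes of smooth rational curves $\Gamma_1,\Gamma_2$, and so that some $\kappa_0\in M_0\otimes\Q$ is big, nef and orthogonal only to these curves. A small perturbation of $\kappa_0$ in the direction $-\delta$ is ample and $\phi'$-invariant. So $\phi'$ comes from an involution of $S_0$. Deform the pair over an algebraic curve with local coordinate $w$, so that the period of $\delta_1$ has a simple zero at $w=0$.

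The curve $\Gamma_1\cup\Gamma_2$ deforms to a smooth rational curve $\Gamma_w$ of class $\delta$. The node is smoothed to first order, because $\Gamma_1$ does not deform to first order. So the family has local equation $z_1z_2=w$, and the involution exchanges $z_1$ and $z_2$. Its two fixed points on $\Gamma_w$ are exchanged when $w$ circles the origin.

\emph{A family of contractions.} In \S\ref{wall}, take $\Omega=\exp(\beta_0+i\kappa_0)$, with $\beta_0,\kappa_0\in M_0\otimes\Q$ general and $\kappa_0^2>4$. Change the sign of $v$ if necessary, so that $\mathrm{Im}\,Z(v)>0$. Up to the action of $\widetilde{GL}{}_2^+(\R)$, both $\sigma_0$ and $\sigma$ are then standard stability conditions $\sigma_{\beta,\kappa}$. The classes $\beta,\kappa$ are invariant and close to $\beta_0,\kappa_0$, and $\kappa$ is ample. By \cite{BLMNPS}, these are stability conditions on the family near $w=0$, with proper relative moduli spaces.

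At $w=0$, the $\sigma_0$-stable factors have classes in the saturated lattice $\Z v\oplus A_2$. A class of this lattice with the same $\sigma$-phase as $v-m\delta$ has a positive coefficient of $v$. So there are no strictly $\sigma$-semistable objects of class $v-m\delta$. The spaces $X_m$, their fixed loci, and the double covers $\tilde F_m$ of linearized objects therefore form smooth proper families \emph{across} $w=0$. In particular, the monodromy on $H^*(\tilde F_m)$ is trivial.

Now let $w\neq0$ be small. By the finiteness used in \S\ref{wall}, the classes of the stable factors still lie in $\Z v\oplus A_2$. They are algebraic, so they lie in $\Z v+\Z\delta$, and Lemma \ref{bn} applies. Moreover $R=\cO_{\Gamma_w}(-1)$. Indeed, this sheaf lies in the tilted heart and has arbitrarily small central charge. By the Bogomolov inequality, a subobject of positive rank has $\mathrm{Re}\,Z$ bounded below by a positive constant, so it does not destabilize. A subobject of rank zero is a subsheaf, and does not destabilize either.

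A linearization of $\cO_{\Gamma_w}(-1)$ acts by $+1$ at one fixed point and by $-1$ at the other. Hence $\epsilon_R$ has monodromy $-1$.

\emph{The differential.} The function $\dim W_+-\dim W_-$ is a difference of equivariant Euler characteristics, so it is locally constant in the pair of linearized objects. The monodromy preserves each component of $\tilde F_k$ and changes the linearization of $R$. So this function equals its negative, and the degeneration is balanced.

The smoothings for different $w$ fit into a two-parameter family, pulled back from the Kuranishi family of the manifold $X_0$ at $w=0$. Over $w\neq0$, the proofs of Lemmas \ref{barL} and \ref{local} apply with $w$ as a parameter, because the period on a contracted line depends only on $s$. Thus Theorem \ref{nearby} and the description of the graded pieces of $\psi$ hold in the family. The spectral sequence of Corollary \ref{ss} is therefore one of local systems on the punctured $w$-disc. The monodromy acts on its $m$-th summand by $(-1)^m$. Since $d_1$ commutes with the monodromy and changes $m$ by one, it vanishes.
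\end{proof}

\section{Proof of the main theorem}\label{induction}

We show by induction on $g$ that every datum is good. There is nothing to prove when $n\leq0$.

\subsection{The case $g=0$}
We first find $e\in M$ with $H^1(C,L)=0$. If $M\supset U$, take $e\in U$. Then $C$ is empty or a union of rational curves. Otherwise $M$ is $I_{2,10}(2)$ or $II_{2,10}(2)$. In both cases we can choose $e$ with $(e^\perp\cap M)/e\cong U(2)\oplus E_8(2)$, and then $C=\emptyset$. So Proposition \ref{separating} applies to every admissible root.

Every root of $T$ is separating, so $g'=0$. We argue by induction on $n$. The terms with $m\neq0$ in (\ref{rel2}) are then known. By (\ref{jac2}), for an admissible root, \emph{$(\phi,v)$ is good if and only if $(\phi',v)$ is good}. We go through the lattices of Lemma \ref{list}(3) and the Enriques case.

(a) Suppose that $\dv_Mv=1$. Then $T\not\cong II_{2,10}(2)$, and every root is admissible. While $c\leq2$, the lattice $T$ contains a root, and passing to $\phi'$ increases $c$. We conclude by Lemma \ref{base}.

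In the remaining cases $\dv_Mv=2$. Thus $v+b\in2\Lambda$ for some $b\in T\setminus2T$.

(b) Suppose that $T\cong I_{2,k}(2)$ with $k\geq2$. Take an orthogonal basis $e_1,e_2,f_1,\dots,f_k$ with $e_i^2=2$ and $f_i^2=-2$. We claim that there is a root $\delta$ with $(b,\delta)\equiv2\bmod4$ and $\delta\not\equiv b\bmod2T$. If $b$ has an odd $f_i$-coordinate and $b\not\equiv f_i$, take $\delta=f_i$. Otherwise, after renumbering, $b$ is congruent to $f_1$, $e_1$ or $e_1+e_2$, and we take $\delta=e_1+f_1+f_2$.

This root is admissible. Choose $b'\in M$ with $(b'+\delta)/2\in M'$. Its product with $(v+b)/2$ is an integer, so $(v,b')\equiv2\bmod4$. Hence $\dv_{M'}v=1$, and (a) applies to $(\phi',v)$.

(c) Suppose that $T$ is $I_{2,0}(2)$, $I_{2,1}(2)$ or $II_{2,2}(2)$. Then $c\geq8$. By Eichler's criterion, $M\cap v^\perp$ contains $U$, and so contains a root $\delta$ with $\dv_M\delta=1$. This is an admissible root for $(\phi\rho_\delta,v)$, whose anti-invariant lattice is $T\oplus\langle-2\rangle$. After at most two such steps we are in case (b).

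(d) In the Enriques case, every root is admissible and gives $T'\cong I_{2,9}(2)$. So (a) or (b) applies.

(e) If $T\cong II_{2,10}(2)$, then $M\cong T$, so $n$ is odd. Proposition \ref{taut} gives $P(\phi,v)=0$. This is the coefficient of $u^n$ in $Z_{10,0,0}$.

\subsection{The case $g\geq1$}
If $c=0$, we apply Proposition \ref{parity} to a root given by Lemma \ref{list}(2). If $M\supset U$ and $T\supset A_2$, we apply Proposition \ref{cusp}. In both cases the root is non-separating and (\ref{rel1}) holds. The datum is then good by (\ref{jac1}) and the induction hypothesis.

By Lemma \ref{list}, three lattices remain. We reach them by a separating root, so we call the involution in question $\phi'$. The three cases are
$$T'\cong U\oplus\langle2\rangle,\qquad T'\cong U\oplus U(2),\qquad M'\cong U(2)^2\oplus D_4.$$
We need a root $\delta\in M'\cap v^\perp$ with $\dv_{M'}\delta=1$ and $v+\delta\notin2\Lambda$.

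In the first two cases $c'\geq9$. If $\dv_{M'}v=1$, Lemma \ref{base} already applies. Otherwise we take $\delta$ in a copy of $U$ orthogonal to $v$, as in (c).

In the third case, apply Eichler's criterion to $M'^*(2)\cong U^2\oplus D_4$, which has the same orthogonal group as $M'$. Let $e_0,f_0$ be the standard basis of one copy of $U(2)$. If $\dv_{M'}v=2$, then $v$ is equivalent to $e_0+lf_0$ for some $l$. If $\dv_{M'}v=1$, it is equivalent to $e_0+lf_0+b$ with $b$ a root of $D_4$. In either case we take for $\delta$ a root of $D_4$ orthogonal to $v$.

Put $\phi=\phi'\rho_\delta$. Then $\delta$ is admissible and separating for $(\phi,v)$. In the first two cases, $M\supset U$ and $T=T'\oplus\langle-2\rangle\supset A_2$. In the third case $c=0$. So all data with involution $\phi$ have just been shown to be good. In particular, $\dim H^1(C_s,L)=2g$ for a primitive isotropic $e\in M$.

Let $C'$ be the fixed curve for $(\phi',e)$. If $\dv_{M'}e=1$, then $L$ is trivial and $C'$ has total genus $g$. If $\dv_{M'}e=2$, then $(e^\perp\cap M')/e$ has discriminant $2^{a'-2}$. As $r'\neq10$, the curve $C'$ then has a component of genus $g+1$ \cite{N2}. In both cases $\dim H^1(C',L)\geq2g$. By (\ref{limitclass}) for $(\phi,e)$, this is the dimension of the weight one part of the limit of $H^1(C_s,L)$. The limit is therefore pure, and the monodromy is finite.

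Proposition \ref{separating} now gives (\ref{rel2}). By (\ref{jac2}) and induction on $n$, the datum $(\phi',v)$ is good. This completes the proof of Theorem \ref{main}. \qed

\section{Connected components and examples}\label{examples}

\begin{cor}\label{components}
Let $\tau$ be positive, and suppose that $n$ is even or $(v,M)=\Z$. The number of connected components of $F$ is the coefficient of $u^n$ in $(1-u)^{-c}(1-u^2)^{-1}$. In particular, for even $n$, the fixed locus is connected if and only if $c=0$.
\end{cor}

\begin{proof}
Put $x=y=0$ in (\ref{product}).
\end{proof}

The coefficient of $u^n$ in (\ref{product}) vanishes only if $g=c=0$ and $n$ is odd. The three lattices with $g=c=0$ are those of Enriques involutions on twisted K3 surfaces. This agrees with the classification of free involutions in \cite{MM}.

Every anti-symplectic involution of a fourfold is positive, so the coefficient of $u^2$ gives a complete answer in that dimension.

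\begin{cor}
For every anti-symplectic involution of a manifold of $K3^{[2]}$-type, the fixed surface has
$$h^{0,0}=\binom{c+1}2+1,\qquad h^{1,0}=gc,\qquad h^{2,0}=\binom g2,\qquad h^{1,1}=g^2+c^2+r.$$
\end{cor}

The trace of $\tau$ on $H^{1,1}(X)$ is $t=2r-19$, and $g-c=10-r$. So these numbers refine Beauville's formulas $\chi(\cO_F)=(t^2+7)/8$ and $\chi_{\mathrm{top}}(F)=(t^2+23)/2$ \cite{Be}.

A smooth moduli space of sheaves on a K3 surface deforms to a Hilbert scheme, but in general not equivariantly. The fixed loci nevertheless have the same Hodge numbers under the hypotheses of Corollary \ref{components}, because both have $M=H^*(S,\Z)^\tau$.

\begin{cor}
Let $\tau$ be an anti-symplectic involution of a K3 surface $S$. Let $X$ be a $2n$-dimensional moduli space of stable sheaves or complexes on $S$, for a primitive invariant Mukai vector $v$ and an invariant $v$-generic stability condition. If $n$ is even, or if $(v,b)=1$ for some invariant class $b$, then $X^\tau$ and $(S^{[n]})^\tau$ have the same Hodge numbers.
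\end{cor}

Finally, let $M=\langle2\rangle^2$ and $v=(i,j)$ with $i,j$ coprime, so that $n=i^2+j^2+1$. These data give the $20$-dimensional families of polarized manifolds attached to Gushel--Mukai fourfolds in \cite{PPZ1}. Their fixed loci are related to moduli spaces in Enriques categories in \cite{PPZ2}. Here
$$Z_{0,10,0}=\prod_{m\geq0}\frac{(1-xq^mu^{2m+1})^{10}(1-yq^mu^{2m+1})^{10}}{(1-q^mu^{2m+2})(1-q^{m+2}u^{2m+2})}.$$
For every even $n$ in this series, $F$ is connected and has no odd cohomology.

For $n=2$ we recover the fixed surface of a double EPW sextic, with $h^{2,0}=45$ and $h^{1,1}=100$. The next even case is $n=6$, where the even Betti numbers of $F$ are
$$1,\ 191,\ 5437,\ 62342,\ 5437,\ 191,\ 1.$$
For $n=3$ the manifold is an EPW cube. Up to symmetry, the non-zero Hodge numbers of $H^*(F,L)$ are $h^{1,0}=10$, $h^{3,0}=120$ and $h^{2,1}=460$. They give $\chi(\cO_F)=-130$, $\chi(\Omega^1_F)=470$ and $\chi_{\mathrm{top}}(F)=-1200$, which are the values that Rizzo \cite{Ri} obtained by intersection theory.

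\begin{thebibliography}{BLMNPS}

\bibitem[AHR]{AHR} Alper, J., J. Hall, and D. Rydh. ``A Luna \'etale slice theorem for algebraic stacks.'' Ann. of Math. 191 (2020).

\bibitem[Ar]{Ar} Artin, M. ``On the solutions of analytic equations.'' Invent. Math. 5 (1968).

\bibitem[Ba]{Ba} Baird, T. J. ``Cohomology of fixed point sets of anti-symplectic involutions in the Hilbert scheme of points on a surface.'' arXiv preprint (2023).

\bibitem[BLMNPS]{BLMNPS} Bayer, A., M. Lahoz, E. Macr\`i, H. Nuer, A. Perry, and P. Stellari. ``Stability conditions in families.'' Publ. Math. IH\'ES 133 (2021).

\bibitem[BM1]{BM1} Bayer, A., and E. Macr\`i. ``Projectivity and birational geometry of Bridgeland moduli spaces.'' J. Amer. Math. Soc. 27 (2014).

\bibitem[BM2]{BM2} Bayer, A., and E. Macr\`i. ``MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations.'' Invent. Math. 198 (2014).

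\bibitem[Be]{Be} Beauville, A. ``Antisymplectic involutions of holomorphic symplectic manifolds.'' J. Topol. 4 (2011).

\bibitem[BO]{BO} Beckmann, T., and G. Oberdieck. ``Equivariant categories of symplectic surfaces and fixed loci of Bridgeland moduli spaces.'' Algebr. Geom. 9 (2022).

\bibitem[Br]{Br} Bridgeland, T. ``Stability conditions on K3 surfaces.'' Duke Math. J. 141 (2008).

\bibitem[CCC]{CCC} Camere, C., Al. Cattaneo, and An. Cattaneo. ``Non-symplectic involutions on manifolds of $K3^{[n]}$-type.'' arXiv:1902.05397.

\bibitem[CKKM]{CKKM} Camere, C., G. Kapustka, M. Kapustka, and G. Mongardi. ``Verra fourfolds, twisted sheaves and the last involution.'' arXiv:1706.08955.

\bibitem[ES]{ES} Ellingsrud, G., and S. A. Str\o mme. ``Towards the Chow ring of the Hilbert scheme of $\mathbb P^2$.'' J. Reine Angew. Math. 441 (1993).

\bibitem[Fe]{Fe} Ferretti, A. ``Special subvarieties of EPW sextics.'' Math. Z. 272 (2012).

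\bibitem[FMOS]{FMOS} Flapan, L., E. Macr\`i, K. G. O'Grady, and G. Sacc\`a. ``The geometry of antisymplectic involutions, I.'' Math. Z. 300 (2022).

\bibitem[GHS]{GHS} Gritsenko, V., K. Hulek, and G. K. Sankaran. ``Abelianisation of orthogonal groups and the fundamental group of modular varieties.'' J. Algebra 322 (2009).

\bibitem[HMS]{HMS} Huybrechts, D., E. Macr\`i, and P. Stellari. ``Stability conditions for generic K3 categories.'' Compos. Math. 144 (2008).

\bibitem[HS]{HS} Huybrechts, D., and P. Stellari. ``Equivalences of twisted K3 surfaces.'' Math. Ann. 332 (2005).

\bibitem[Jo]{Jo} Joumaah, M. ``Non-symplectic involutions of irreducible symplectic manifolds of $K3^{[n]}$-type.'' Math. Z. 283 (2016).

\bibitem[KV]{KV} Kaledin, D., and M. Verbitsky. ``Period map for non-compact holomorphically symplectic manifolds.'' Geom. Funct. Anal. 12 (2002).

\bibitem[MM]{MM} Macr\`i, E., and G. Mongardi. ``The classification of Enriques manifolds of $\mathrm{K3}^{[n]}$-type.'' arXiv:2612.39645.

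\bibitem[M1]{M1} Markman, E. ``Brill--Noether duality for moduli spaces of sheaves on K3 surfaces.'' J. Algebraic Geom. 10 (2001).

\bibitem[M2]{M2} Markman, E. ``Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces.'' J. Reine Angew. Math. 544 (2002).

\bibitem[M3]{M3} Markman, E. ``Modular Galois covers associated to symplectic resolutions of singularities.'' J. Reine Angew. Math. 644 (2010).

\bibitem[M4]{M4} Markman, E. ``A survey of Torelli and monodromy results for holomorphic-symplectic varieties.'' Complex and Differential Geometry, Springer Proc. Math. 8 (2011).

\bibitem[N1]{N1} Nikulin, V. V. ``Integral symmetric bilinear forms and some of their applications.'' Math. USSR Izv. 14 (1980).

\bibitem[N2]{N2} Nikulin, V. V. ``Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by 2-reflections. Algebrogeometric applications.'' J. Soviet Math. 22 (1983).

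\bibitem[OW]{OW} Ohashi, H., and M. Wandel. ``Non-natural non-symplectic involutions on symplectic manifolds of $K3^{[2]}$-type.'' arXiv:1305.6353.

\bibitem[PPZ1]{PPZ1} Perry, A., L. Pertusi, and X. Zhao. ``Stability conditions and moduli spaces for Kuznetsov components of Gushel--Mukai varieties.'' Geom. Topol. 26 (2022).

\bibitem[PPZ2]{PPZ2} Perry, A., L. Pertusi, and X. Zhao. ``Moduli spaces of stable objects in Enriques categories.'' arXiv:2305.10702.

\bibitem[Ri]{Ri} Rizzo, F. ``On the fixed locus of the antisymplectic involution of an EPW cube.'' arXiv:2505.15717.

\bibitem[Sa]{Sa} Saito, M. ``Mixed Hodge modules.'' Publ. Res. Inst. Math. Sci. 26 (1990).

\bibitem[Ya]{Ya} Yasuda, T. ``Motivic integration over Deligne--Mumford stacks.'' Adv. Math. 207 (2006).

\end{thebibliography}
\end{document}
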